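\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Otwo}{\mathcal O_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Hahn--Banach characterization]{The Universal Hahn--Banach Characterization for Continuous Banach Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all continuous Banach bundles over a compact Hausdorff space $X$ are normed by their continuous linear functionals exactly when $X$ is extremally disconnected, and we construct nonzero bundles over $[0,1]$ that have no nonzero functional. This answers the duality questions of Gutman and Koptev (1999), which concern the internal dual studied by Gierz (1982). The same condition on $X$ governs the existence of continuous fields of states and of faithful representations for continuous $C(X)$-algebras.
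\end{abstract}

\maketitle

\section{Introduction}

A countably generated continuous Banach bundle over a compact space has many linear functionals: they recover the norm of every fibre. This result of Gierz \cite[\S19]{Gierz} underlies the duality theory of separable bundles, which was continued by Kitchen and Robbins \cite{KR}. Gutman and Koptev \cite{GK99,GK00} developed the theory for arbitrary continuous bundles and found further classes that are normed by their functionals. They left open whether every continuous bundle has this property, and even whether a nonzero bundle can have zero dual. The situation for $C^\ast$-algebras is parallel. Blanchard \cite{B96} proved that a separable continuous $C(X)$-algebra has a continuous field of faithful representations and, if it is unital, a continuous field of states. Here too the proof depends on a selection theorem, and hence on a countability assumption.

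Over an extremally disconnected base, no such assumption is needed, because the Hahn--Banach--Kantorovich theorem applies. We show that there are no other bases of this kind. For a compact Hausdorff space $X$, our main result reads
\[
 \begin{gathered}
 \text{every continuous Banach bundle over $X$}\\
 \text{is normed by its dual}
 \end{gathered}
 \quad\Longleftrightarrow\quad
 \text{$X$ is extremally disconnected}.
\]
The two conclusions of Blanchard's theorem hold for all continuous $C(X)$-algebras under exactly the same condition. We also determine which spaces carry a nonzero bundle with zero dual. Every compact metrizable space without isolated points does, and over such a space we give two kinds of examples. The first has $\aleph_1$ generators, which is the least possible number. In the second, all fibres are isomorphic to one separable $C^\ast$-algebra, which can be commutative or the Cuntz algebra $\Otwo$. All arguments take place in ZFC.

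The main construction starts from disjoint open sets $U,V\subseteq X$ with a common boundary point $p$. We produce positive sections $e_s$ indexed by branches of binary trees. Over a point of $U$, sections whose branches agree for long enough are orthogonal. Over a point of $V$, the same is true of the sections $1-e_s$. A bounded functional is nonzero on only countably many members of an orthogonal family. Since there are more branches than nodes, each functional on the bundle annihilates some $e_s$ over $U$ and the corresponding $1-e_s$ over $V$. It therefore annihilates $1$ at $p$.

The functions of the splitting level that we use, and the count of exceptional indices at approximating points, are adapted from the construction of frameless Hilbert modules by Asadi and Hassanpour-Yakhdani \cite[Section~3]{AH}. Earlier forms of this counting occur in the work of Li \cite{Li} and Whitley \cite{Whitley}. Hilbert modules themselves are always normed by their duals, so they cannot serve as counterexamples here. It is classical that selection theorems can fail for nonmetrizable ranges \cite{CL}. It is also known that a prescribed functional on a subbundle need not extend, even in the separable case \cite[Section~2]{B08}. Our task is to exclude all functionals at once over a given base. Our examples contrast with the subtriviality results of Blanchard and Kirchberg \cite{BK} for separable bundles, and with Dadarlat's theorem \cite{Dadarlat} that separable unital fields with fibre $\Otwo$ over finite-dimensional compact spaces are trivial.

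\section{Preliminaries and the gap criterion}

In what follows, $X$ is a nonempty compact Hausdorff space and the scalars are complex. Continuous Banach bundles over $X$ are equivalent to continuous fields of Banach spaces in the sense of \cite[Chapter~10]{Dixmier}, and we identify a bundle with its space $E$ of continuous sections. Thus $E$ is a uniformly closed $C(X)$-submodule of a product $\prod_{x\in X}E_x$ of Banach spaces, every evaluation $E\to E_x$ is onto, and the function
\[
 |u|\colon x\mapsto\|u(x)\|
\]
is continuous for each $u\in E$. We denote by $\gen(E)$ the least cardinality of a subset of $E$ with dense $C(X)$-linear span, and by $\dens$ the density character.

\begin{definition}\label{def:dual}
A \emph{functional} on $E$ is a bounded $C(X)$-linear map $T\colon E\to C(X)$. The space $E'$ of all functionals is the (internal) \emph{dual} of $E$. The bundle is \emph{normed by its dual} if
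\[
 \|u(x)\|=\sup\{|T(u)(x)|:T\in E',\ \|T\|\le1\}
 \qquad(u\in E,\ x\in X).
\]
\end{definition}

Applying $T\in E'$ to $u/(|u|+\varepsilon)$ shows that $|T(u)|\le\|T\|\,|u|$. Hence $T(u)(x)=T_x(u(x))$ for a unique $T_x\in E_x^*$, and $\|T_x\|\le\|T\|$. Conversely, suppose that $T_x\in E_x^*$ are given and that $x\mapsto T_x(u(x))$ is continuous for every $u\in E$. These functionals define an element of $E'$, by uniform boundedness. So $E'$ is the space of homomorphisms from the bundle to the trivial line bundle.

A \emph{continuous $C(X)$-algebra} is a bundle $A$ whose fibres are $C^\ast$-algebras and which is closed under pointwise products and adjoints. When we call $A$ unital, we require all fibres to be nonzero. A \emph{continuous field of states} on a unital $A$ is a positive $T\in A'$ with $T(1)=1$. A \emph{continuous field of faithful representations} is a $C(X)$-linear $*$-representation of $A$ on a Hilbert $C(X)$-module $H$ that induces a faithful representation of $A_x$ on $H_x$ for every $x$.

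If $\pi\colon Y\to X$ is an open continuous surjection of compact Hausdorff spaces, then $C(Y)$ is a unital continuous $C(X)$-algebra with fibres $C(\pi^{-1}(x))$. Its functionals are the weak$^*$ continuous families of complex Radon measures carried by the fibres of $\pi$. Its continuous fields of states are the \emph{regular averaging operators} for $\pi$ in the terminology of \cite{Pel}.

All our estimates on functionals come from one standard observation.

\begin{lemma}\label{lem:orth}
Let $f$ be a bounded linear functional on a $C^\ast$-algebra, and let $(a_i)$ be pairwise orthogonal positive contractions. Then $\sum_i|f(a_i)|\le\|f\|$. In particular, $f(a_i)=0$ for all but countably many $i$.
\end{lemma}
\begin{proof}
Choose unimodular scalars $\zeta_i$ with $\zeta_if(a_i)=|f(a_i)|$. Every finite sum $\sum\zeta_ia_i$ has norm at most $1$.
\end{proof}

A space is \emph{extremally disconnected} if the closure of each open set is open or, equivalently, if disjoint open sets have disjoint closures. The property passes to open subspaces. Define the closed set
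\[
 N(X)=\{x\in X:\text{no open neighbourhood of $x$ is extremally disconnected}\}.
\]
If $U$ and $V$ are disjoint and open, then $\overline U\cap\overline V\subseteq N(X)$. Therefore $X$ is extremally disconnected exactly when $N(X)$ is empty. A point $x\notin N(X)$ has a clopen extremally disconnected neighbourhood: take $\overline W$, where $W\ni x$ is open and $\overline W$ lies in an extremally disconnected open set.

A \emph{tower of length $\lambda$}, where $\lambda$ is a nonzero limit ordinal, is a family $(U_\alpha)_{\alpha<\lambda}$ of open sets such that $\overline{U_\alpha}\subseteq U_\beta$ for $\alpha<\beta$. A \emph{gap at $p$} is a pair of towers whose unions $U$ and $V$ satisfy
\[
 U\cap V=\varnothing,\qquad p\in\overline U\cap\overline V.
\]
Gaps detect the set $N(X)$.

\begin{proposition}\label{prop:gap}
The points at which there is a gap form a dense subset of $N(X)$. If $X$ is metrizable, then $N(X)$ is the set of nonisolated points, and at each of them there is a gap whose two towers have length $\omega$.
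\end{proposition}
\begin{proof}
We first show that every open set $G$ that is not closed contains the union $U$ of a tower with $\overline U\not\subseteq G$. Write $W\Subset W'$ for $\overline W\subseteq W'$. By Zorn's lemma, there is a maximal family $\mathcal C$ of open sets $W\Subset G$ in which any two distinct members are comparable under $\Subset$. Put $U=\bigcup\mathcal C$.

Suppose that $\overline U\subseteq G$. For $y\in G$, normality gives an open $W$ with $\overline U\cup\{y\}\subseteq W\Subset G$. Maximality forces $W\in\mathcal C$, so $y\in U$. Thus $G=U=\overline U$, a contradiction. Hence $\overline U\not\subseteq G$, and in particular $\mathcal C$ has no largest member. A well-ordered cofinal subfamily of $(\mathcal C,\subseteq)$ is the required tower.

We have already seen that a point with a gap belongs to $N(X)$. Let $O$ be an open set meeting $N(X)$, and choose an open $O_1\Subset O$ that still meets $N(X)$. There are disjoint open sets $W_1,W_2\subseteq O_1$ with a point $q\in\overline{W_1}\cap\overline{W_2}$. Put $G=\operatorname{int}\overline{W_1}$. Then $\overline G=\overline{W_1}\subseteq O$. The open set $G$ misses $W_2$, so $q\in\overline G\setminus G$.

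By the first part of the proof, $G$ contains the union $U$ of a tower with $\overline U\not\subseteq G$. The set $\overline U$ is not open, since otherwise it would lie in $\operatorname{int}\overline G=G$. We may therefore apply the first part to $X\setminus\overline U$. It gives a tower whose union $V$ misses $\overline U$ while $\overline V$ meets $\overline U$. The two towers form a gap at a point of $\overline U\subseteq O$.

Now let $X$ be metrizable. Isolated points lie outside $N(X)$. If $p$ is not isolated, choose $x_n$ such that $r_n=\dist(x_n,p)$ decreases strictly to zero, and choose pairwise disjoint open intervals $J_n\ni r_n$. Let $U$ and $V$ be the preimages of $\bigcup_nJ_{2n}$ and $\bigcup_nJ_{2n+1}$ under $\dist(\cdot,p)$. These sets are disjoint, and $p$ lies in both closures. The sets $\{x:\dist(x,X\setminus U)>2^{-k}\}$, $k<\omega$, form a tower with union $U$, and likewise for $V$.
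\end{proof}

\section{The universal Hahn--Banach characterization}

We begin by attaching to a tower a family of functions indexed by pairs of branches of a binary tree. This is a transfinite version of the functions $q_{m(s,t)}$ in \cite[Section~3]{AH}.

\begin{lemma}\label{lem:tree}
Let $U$ be the union of a tower $(U_\alpha)_{\alpha<\lambda}$, and let $\theta$ be an infinite cardinal. There exist a cardinal $\kappa\ge\theta$, a set $S$ of cardinality $\kappa^+$, and continuous functions $g_{st}=g_{ts}\colon X\to[0,1]$, for distinct $s,t\in S$, with the following properties:
\begin{enumerate}
\item[(a)] Each $g_{st}$ vanishes outside $U$.
\item[(b)] For each $x\in U$, there is a partition of $S$ into at most $\kappa$ classes such that $g_{st}(x)=1$ whenever $s\ne t$ lie in the same class.
\end{enumerate}
If $\lambda=\omega$ and $\theta=\aleph_0$, one can take $\kappa=\aleph_0$.
\end{lemma}
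\begin{proof}
Put $\kappa_0=\theta$ and $\kappa_{\alpha+1}=2^{\kappa_\alpha}$, and take suprema at limit ordinals. In the countable case of the last assertion, put $\kappa_n=n$ instead. In either case, $\kappa=\sup_{\alpha<\lambda}\kappa_\alpha$ satisfies $\kappa\ge\theta$ and $2^{\kappa_\alpha}\le\kappa$ for all $\alpha<\lambda$.

Choose $S\subseteq\{0,1\}^\kappa$ of cardinality $\kappa^+$. For $s\ne t$, let $m(s,t)$ be the least $\alpha<\lambda$ with $s|_{\kappa_\alpha}\ne t|_{\kappa_\alpha}$. Choose continuous functions $q_\alpha\colon X\to[0,1]$ equal to $1$ on $\overline{U_\alpha}$ and to $0$ outside $U_{\alpha+1}$, and set
\[
 g_{st}=q_{m(s,t)}.
\]
Then (a) holds. Given $x\in U_\alpha$, partition $S$ according to the restrictions to $\kappa_\alpha$. There are at most $2^{\kappa_\alpha}\le\kappa$ classes. Distinct members $s,t$ of a class satisfy $m(s,t)>\alpha$, so $x\in U_{m(s,t)}$ and $g_{st}(x)=1$.
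\end{proof}

Two families of functions living on disjoint open sets can be combined into a single open map.

\begin{lemma}\label{lem:open}
Let $U,V\subseteq X$ be disjoint open sets, and let $S$ be a set. For distinct $s,t\in S$, let $g_{st},h_{st}\colon X\to[0,1]$ be continuous functions vanishing outside $U$ and outside $V$, respectively. Let $Y$ consist of all $(x,z)\in X\times[0,1]^S$ such that
\begin{equation}\label{eq:Y}
 \min\{z_s,z_t\}\le1-g_{st}(x),\qquad
 \max\{z_s,z_t\}\ge h_{st}(x)\qquad(s\ne t).
\end{equation}
Then $Y$ is compact, and the projection $\pi\colon Y\to X$ is an open surjection. The coordinate functions $e_s\colon(x,z)\mapsto z_s$ are positive contractions in $C(Y)$, and their images $e_s(x)$ in the fibre at $x$ satisfy
\begin{equation}\label{eq:orth}
\begin{aligned}
 e_s(x)e_t(x)&=0&&\text{if }g_{st}(x)=1,\\
 (1-e_s(x))(1-e_t(x))&=0&&\text{if }h_{st}(x)=1.
\end{aligned}
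\end{equation}
\end{lemma}
\begin{proof}
The conditions \eqref{eq:Y} are closed, and they imply \eqref{eq:orth}. They are satisfied by $z\equiv0$ if $x\notin V$ and by $z\equiv1$ if $x\in V$. Hence $\pi$ is onto.

Fix $(x,z)\in Y$, a finite set $F\subseteq S$ and $\varepsilon>0$. Let $W$ be a neighbourhood of $x$ on which each $g_{st}$ and $h_{st}$ with $s,t\in F$ differs from its value at $x$ by less than $\varepsilon$. To prove that $\pi$ is open, it suffices to find, for each $x'\in W$, a point $(x',z')\in Y$ with $|z'_s-z_s|\le\varepsilon$ for all $s\in F$.

If $x'\notin V$, put $z'_s=\max\{z_s-\varepsilon,0\}$ for $s\in F$ and $z'_s=0$ otherwise. All $h_{st}(x')$ vanish, so the second condition in \eqref{eq:Y} holds. The first is trivial unless $s,t\in F$, and in that case
\[
 \min\{z'_s,z'_t\}\le\max\{1-g_{st}(x)-\varepsilon,\,0\}\le1-g_{st}(x').
\]
If $x'\in V$, put $z'_s=\min\{z_s+\varepsilon,1\}$ for $s\in F$ and $z'_s=1$ otherwise. Now all $g_{st}(x')$ vanish, so the first condition holds. The second is trivial unless $s,t\in F$, and in that case
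\[
 \max\{z'_s,z'_t\}\ge\min\{h_{st}(x)+\varepsilon,\,1\}\ge h_{st}(x').\qedhere
\]
\end{proof}

Together, the two lemmas give an obstruction at a single point.

\begin{proposition}\label{prop:point}
Suppose that there is a gap at $p\in X$. Then there exist a compact Hausdorff space $Y_p$ and an open continuous surjection $\pi_p\colon Y_p\to X$ such that
\[
 T(1)(p)=0\qquad\text{for every }T\in C(Y_p)'.
\]
If $X$ is separable and both towers have length $\omega$, then $Y_p$ can be taken inside $X\times[0,1]^{\omega_1}$.
\end{proposition}
\begin{proof}
Let $U$ and $V$ be the unions of the two towers. Fix a dense set $Q\subseteq X$ of least cardinality, and put $\theta=\max\{|Q|,\aleph_0\}$. We shall obtain $Y_p$ from Lemma~\ref{lem:open} in such a way that every $T\in C(Y_p)'$ admits an index $s\in S$ with
\begin{equation}\label{eq:goal}
 T(e_s)=0\ \text{ on }Q\cap U,\qquad T(1-e_s)=0\ \text{ on }Q\cap V.
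\end{equation}
This is enough. The point $p$ lies in the closures of both $Q\cap U$ and $Q\cap V$, so the two continuous functions in \eqref{eq:goal} vanish at $p$, and their sum is $T(1)$.

Assume first that $\theta=\aleph_0$ and that both towers have length $\omega$. Lemma~\ref{lem:tree} gives families $(g_{st})$ for $U$ and $(h_{st})$ for $V$, which we index by the same set $S$ of cardinality $\aleph_1$. Let $Y_p$ be the resulting space, and let $T\in C(Y_p)'$. For $x\in Q\cap U$, Lemma~\ref{lem:tree}(b) and \eqref{eq:orth} split $(e_s(x))_{s\in S}$ into countably many orthogonal families. By Lemma~\ref{lem:orth}, $T_x(e_s(x))\ne0$ for only countably many $s$. As $Q$ is countable, the first condition in \eqref{eq:goal} fails for only countably many $s$. The same argument applies to the second condition. Hence some $s\in S$ satisfies both.

In general the two towers may require trees of different sizes, so we use a product. Apply Lemma~\ref{lem:tree} to $U$ and $\theta$, obtaining $\kappa_U$, $S_U$ and $(g^U_{aa'})$. Then apply it to $V$ and the cardinal $|S_U|$, obtaining $\kappa_V$, $S_V$ and $(g^V_{bb'})$. Thus
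\begin{equation}\label{eq:cardinals}
 |Q|\le\kappa_U<|S_U|\le\kappa_V<|S_V|.
\end{equation}
Put $S=S_U\times S_V$. For distinct $s=(a,b)$ and $t=(a',b')$, define
\[
 g_{st}=\begin{cases}g^U_{aa'},&b=b',\\0,&b\ne b',\end{cases}
 \qquad
 h_{st}=\begin{cases}g^V_{bb'},&a=a',\\0,&a\ne a'.\end{cases}
\]
Let $Y_p$ be the corresponding space, and let $T\in C(Y_p)'$.

For fixed $a\in S_U$ and $x\in Q\cap V$, the family $(1-e_{(a,b)}(x))_{b\in S_V}$ splits into at most $\kappa_V$ orthogonal families. So $T_x(1-e_{(a,b)}(x))\ne0$ for at most $\kappa_V$ values of $b$. By \eqref{eq:cardinals}, there is a single $b\in S_V$ such that $T(1-e_{(a,b)})$ vanishes on $Q\cap V$ for every $a\in S_U$.

Fix this $b$. For each $x\in Q\cap U$, the family $(e_{(a,b)}(x))_{a\in S_U}$ splits into at most $\kappa_U$ orthogonal families. So $T_x(e_{(a,b)}(x))\ne0$ for at most $\kappa_U$ values of $a$. By \eqref{eq:cardinals} again, there is $a\in S_U$ for which $T(e_{(a,b)})$ vanishes on $Q\cap U$. The index $s=(a,b)$ satisfies \eqref{eq:goal}.
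\end{proof}

Multiplication in the algebra lets us pass from the unit to all sections, and a fibre product lets us pass from one point to all of $N(X)$.

\begin{theorem}\label{thm:witness}
For every compact Hausdorff space $X$, there exist a compact Hausdorff space $Y$ and an open continuous surjection $\pi\colon Y\to X$ with the following properties:
\begin{enumerate}
\item For all $T\in C(Y)'$ and $u\in C(Y)$, the function $T(u)$ vanishes on $N(X)$. In particular, $C(Y)'=0$ if $N(X)=X$.
\item If $X$ is infinite and metrizable, then $\gen(C(Y))=\dens(C(Y))=\aleph_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $N(X)$ is empty, take $Y=X$. Otherwise, use Proposition~\ref{prop:gap} to choose a dense set $P\subseteq N(X)$ and a gap at each $p\in P$. When $X$ is metrizable, take $P$ countable and all towers of length $\omega$. With $\pi_p\colon Y_p\to X$ as in Proposition~\ref{prop:point}, put
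\[
 Y=\Bigl\{(x,(y_p))\in X\times\prod_{p\in P}Y_p:\ \pi_p(y_p)=x\text{ for all }p\in P\Bigr\}.
\]
This space is compact. Denote its projections by $\pi\colon Y\to X$ and $\sigma_p\colon Y\to Y_p$. Let $F\subseteq P$ be finite, and let $W\subseteq X$ and $W_p\subseteq Y_p$ $(p\in F)$ be open. Since every $\pi_p$ is onto,
\[
 \pi\Bigl(\pi^{-1}(W)\cap\bigcap_{p\in F}\sigma_p^{-1}(W_p)\Bigr)
 =W\cap\bigcap_{p\in F}\pi_p(W_p).
\]
Hence $\pi$ is an open surjection.

Let $T\in C(Y)'$, $u\in C(Y)$ and $p\in P$. The map $v\mapsto T\bigl(u\cdot(v\circ\sigma_p)\bigr)$ belongs to $C(Y_p)'$ and sends $1$ to $T(u)$. Proposition~\ref{prop:point} gives $T(u)(p)=0$. As $P$ is dense in $N(X)$, this proves (1).

In the situation of (2), the space $Y$ has weight at most $\aleph_1$, so $\gen(C(Y))\le\dens(C(Y))\le\aleph_1$. The set $N(X)$ is nonempty, so (1) shows that $C(Y)$ is not normed by its dual. By Proposition~\ref{prop:positive}(a) below, it is not countably generated.
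\end{proof}

A functional on the real bundle $C(Y,\mathbb R)$ complexifies to a functional on $C(Y)$. The theorem therefore also gives counterexamples over the real field.

The two positive results that we need are known; for (a), see \cite[\S19]{Gierz}. We include their short proofs.

\begin{proposition}\label{prop:positive}
Let $E$ be a continuous Banach bundle over $X$.
\begin{enumerate}
\item[(a)] If $E$ is countably generated, then it is normed by its dual.
\item[(b)] If $X$ is extremally disconnected, then for each $u\in E$ there is $T\in E'$ with $\|T\|\le1$ and $T(u)=|u|$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose generators $u_n$ with $\|u_n\|\le2^{-n}$, and consider the compact convex sets
\[
 \Phi(x)=\{(f(u_n(x)))_n:f\in E_x^*,\ \|f\|\le1\}\subseteq\ell^2.
\]
The support function of $\Phi(x)$ is $c\mapsto\|\sum_n\overline{c_n}u_n(x)\|$. The sections $\sum_n\overline{c_n}u_n$ with $\|c\|_2\le1$ form a compact subset of $E$, so their norm functions are equicontinuous. Hence $\Phi$ is continuous for the Hausdorff metric.

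Michael's theorem \cite[Theorem~3.2$''$]{Michael} states that a lower semicontinuous map from a paracompact space to the nonempty closed convex subsets of a Banach space has a continuous selection. Lower semicontinuity is preserved when one value $\Phi(x_0)$ is replaced by one of its points. Thus any contractive $f\in E_{x_0}^*$ belongs to a family of contractive functionals $T_x\in E_x^*$ for which each $x\mapsto T_x(u_n(x))$ is continuous. Since the $u_n$ generate $E$, this family defines an element of $E'$. The scalar Hahn--Banach theorem finishes the proof.

(b) The vector lattice $C(X,\mathbb R)$ is Dedekind complete. The Hahn--Banach--Kantorovich theorem allows the dominated extension of linear maps with values in such a lattice; see \cite[Sections~1.5 and~2.1]{MN}. It extends $tu\mapsto t|u|$ $(t\in\mathbb R)$ to a real-linear map $R\colon E\to C(X,\mathbb R)$ with $R(v)\le|v|$ for all $v$. The map $T(v)=R(v)-iR(iv)$ is complex-linear and has real part $R$. Multiplying $v$ by unimodular scalars gives $|T(v)|\le|v|$. Hence $T$ acts fibrewise, $T\in E'$ and $\|T\|\le1$. Finally, $\operatorname{Re}T(u)=|u|$ forces $T(u)=|u|$.
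\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:classification}
For a compact Hausdorff space $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is extremally disconnected.
\item[(ii)] For each continuous Banach bundle $E$ over $X$ and each $u\in E$, some contractive $T\in E'$ satisfies $T(u)=|u|$.
\item[(iii)] Every continuous Banach bundle over $X$ is normed by its dual.
\item[(iv)] Every unital continuous $C(X)$-algebra has a continuous field of states.
\item[(v)] Every continuous $C(X)$-algebra has a continuous field of faithful representations.
\item[(vi)] Every open continuous surjection from a compact Hausdorff space onto $X$ has a regular averaging operator.
\item[(vii)] Every such surjection has a continuous section.
\end{enumerate}
Moreover, $X$ carries a nonzero continuous Banach bundle with zero dual if and only if $N(X)$ has nonempty interior. Such a bundle can be chosen with all fibres nonzero if and only if $N(X)=X$.
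\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{prop:positive}(b), and (ii)$\Rightarrow$(iii) is clear. Taking $u=1$ gives (ii)$\Rightarrow$(iv), because a unital contractive functional on a $C^\ast$-algebra is a state. By Gleason's theorem \cite{Gleason}, every continuous surjection from a compact Hausdorff space onto an extremally disconnected one has a continuous section, so (i)$\Rightarrow$(vii). Composition with a section is a regular averaging operator, so (vii)$\Rightarrow$(vi).

For (ii)$\Rightarrow$(v), let $A$ be a continuous $C(X)$-algebra and let $a\in A$. Choose a contractive $T\in A'$ with $T(a^*a)=|a|^2$. If $a(x)\ne0$, then $T_x$ takes the value $\|T_x\|=1$ at a positive element of norm one, and so it is a state. Therefore $\varphi=|a|\,T$ is a positive element of $A'$. Separating and completing $A$ with respect to $\ip bc=\varphi(b^*c)$ gives a Hilbert $C(X)$-module $H^a$, on which $A$ acts by left multiplication. If $a(x)\ne0$ and $(b_\nu)$ is an approximate unit of $A$, then
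\[
 \ip{ab_\nu}{ab_\nu}(x)\longrightarrow\varphi(a^*a)(x)=\|a(x)\|^3>0.
\]
Thus $a(x)$ acts nontrivially on $H^a_x$. The representation on $\bigoplus_{a\in A}H^a$ is faithful on every fibre.

Suppose that (i) fails. Choose $p\in N(X)$, and let $\pi\colon Y\to X$ be as in Theorem~\ref{thm:witness}. Each of (iii), (iv) and (vi) would give $T\in C(Y)'$ with $T(1)(p)\ne0$. So would (v): given a continuous field $\varrho$ of faithful representations on $H$, take $T=\ip{\xi}{\varrho(\cdot)\xi}$, where $\xi\in H$ and $(\varrho(1)\xi)(p)\ne0$. By Theorem~\ref{thm:witness}, no such $T$ exists. This completes the proof of the equivalences.

For the last two assertions, let $E$ be a bundle with $E'=0$, and let $x\notin N(X)$. Choose a clopen extremally disconnected neighbourhood $W$ of $x$. Proposition~\ref{prop:positive}(b), applied over $W$, gives for each $u\in E$ a functional $T\in E'$ with $T(u)=1_W|u|$. Hence $u(x)=0$. It follows that the open set $\{x:E_x\ne0\}$ is contained in $N(X)$, which proves necessity in both assertions.

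Conversely, let $O$ be the interior of $N(X)$, and put $E=C_0(\pi^{-1}(O))\subseteq C(Y)$, with $Y$ as in Theorem~\ref{thm:witness}. The fibres of this bundle are nonzero exactly over $O$. Let $T\in E'$ and $u\in E$. The map $v\mapsto T(uv)$ belongs to $C(Y)'$, so $T(u)$ vanishes on $O$. It also vanishes outside $O$, because $|T(u)|\le\|T\|\,|u|$. Thus $E'=0$.
\end{proof}

\begin{example}
The conditions of Theorem~\ref{thm:classification} hold for $\beta\mathbb N$ and for the spectrum of any commutative von Neumann algebra. Among metrizable spaces, they hold only for the finite ones. For $X=\mathbb N\cup\{\infty\}$ we have $N(X)=\{\infty\}$, so every nonzero bundle has a nonzero dual, but the dual need not be norming.

We have $N(X)=X$ for $[0,1]$, the Cantor set, compact manifolds of positive dimension, and $\beta\mathbb N\setminus\mathbb N$. Over these spaces, every bounded $C(X)$-linear map from the algebra $C(Y)$ of Theorem~\ref{thm:witness} into a bundle normed by its dual is zero. This applies to maps into trivial bundles, Hilbert modules and countably generated bundles. Taking matrix coefficients, we also see that $C(Y)$ has no nonzero $C(X)$-linear representation on any Hilbert $C(X)$-module.
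\end{example}

\section{Bundles with separable fibres}

The preceding construction uses nonseparable fibres. We now show that separability of the fibres cannot replace countable generation in Proposition~\ref{prop:positive}(a). We start with a trivial field and enlarge one fibre for each functional that has to be excluded, in the manner of Fedorchuk's resolutions \cite{Fed}.

Let $B$ be either $C([0,1])$ or $\Otwo$, and let $D=\bigotimes_{n\ge1}B$, with minimal tensor products. Write $\iota_n\colon B\to D$ for the inclusion of the $n$th factor and $D_m$ for the product of the first $m$ factors. Reindexing gives $D\otimes B\cong D$. In the first case $D\cong C([0,1]^{\mathbb N})$. In the second, $D\cong\Otwo\otimes\Otwo\cong\Otwo$ by \cite[Section~5.2]{Rordam}. We also use the facts that $\Otwo$ is simple, that its unitary group is path connected, and that all its nonzero projections are equivalent to $1$; see \cite{Cuntz}. Paths of homomorphisms are understood to be continuous in the point-norm topology.

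\begin{lemma}\label{lem:B}
The algebra $B$ has the following properties.
\begin{enumerate}
\item[(a)] There is a positive contraction $b\in B$ such that, for each $c\in\{b,1-b\}$, there are unital embeddings $\gamma_k\colon B\to B$ $(k\ge1)$ for which the elements $\gamma_k(c)$ are pairwise orthogonal.
\item[(b)] For unital embeddings $\gamma,\gamma'\colon B\to B$, there is a path of unital embeddings $B\to B\otimes B$ from $\gamma(\cdot)\otimes1$ to $1\otimes\gamma'(\cdot)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $B=C([0,1])$, unital embeddings correspond to continuous surjections onto $[0,1]$. In (a), let $b$ be the identity function, and use the surjections $w_k$ or $1-w_k$, where the $w_k$ are tent functions of height $1$ with disjoint supports. In (b), if $\gamma$ and $\gamma'$ correspond to $w$ and $w'$, use the surjections $(y,z)\mapsto(1-t)w(y)+tw'(z)$ for $0\le t\le1$.

For $B=\Otwo$ with canonical isometries $v_1,v_2$, put $b=v_1v_1^*$. The projections $p_k=v_2^kb(v_2^*)^k$ are pairwise orthogonal, and both $p_k$ and $1-p_k$ are equivalent to $1$. Hence there are unital endomorphisms sending $b$ to $p_k$, and others sending $1-b$ to $p_k$. For (b), denote the two given maps into $B\otimes B$ by $\alpha$ and $\beta$. The unitary $w=\sum_j\beta(v_j)\alpha(v_j)^*$ satisfies $w\alpha(v_j)=\beta(v_j)$. A path of unitaries $w_t$ from $1$ to $w$ gives the path of homomorphisms $v_j\mapsto w_t\alpha(v_j)$. All these maps are injective by simplicity.
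\end{proof}

\begin{theorem}\label{thm:separable}
Let $X$ be a compact metrizable space without isolated points, and let $D$ be $C([0,1]^{\mathbb N})$ or $\Otwo$. There is a unital continuous $C(X)$-algebra $A$ such that $A_x\cong D$ for every $x\in X$ and $A'=0$.
\end{theorem}
\begin{proof}
The spaces $C(X,D)$ and $C(X)$ are separable, so $C(X,D)'$ has at most $2^{\aleph_0}$ elements. For each nonzero $R\in C(X,D)'$, the set $\{x:R_x\ne0\}$ is open and nonempty, and therefore has cardinality $2^{\aleph_0}$. By transfinite recursion, choose a point $p(R)$ in this set, with distinct points for distinct $R$. Let $P$ be the set of chosen points.

Fix $R\ne0$ and put $p=p(R)$. Choose $d\in D$ with $R_p(d)\ne0$, and choose points $x_n$ such that $\dist(x_n,p)$ decreases strictly to zero. Apply Lemmas~\ref{lem:orth} and~\ref{lem:B}(a) to the functional $c\mapsto R_{x_n}(d\,\iota_n(c))$ on $B$. This gives unital embeddings $\psi_n\colon B\to\iota_n(B)$ such that
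\begin{equation}\label{eq:oscillate}
\begin{aligned}
 |R_{x_n}(d\,\psi_n(b))|&<1/n&&\text{for even }n,\\
 |R_{x_n}(d\,\psi_n(1-b))|&<1/n&&\text{for odd }n.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:B}(b), this sequence extends to a path $(\psi_r)_{r\ge1}$ of unital embeddings $B\to D$ such that, for $n\le r\le n+1$, the range of $\psi_r$ lies in the product of the factors $n$ and $n+1$. Choose a continuous $\rho\colon X\setminus\{p\}\to[1,\infty)$, depending only on $\dist(\cdot,p)$, with $\rho(x_n)=n$ and $\rho(x)\to\infty$ as $x\to p$. For $x\ne p$, set $\phi^p_x=\psi_{\rho(x)}$. Make these choices for every $p\in P$.

Put $A_x=D$ for $x\notin P$ and $A_x=D\otimes B$ for $x\in P$. In the second case, identify $D$ with $D\otimes1\subseteq A_x$. For $p\in P$ and $c\in B$, define a bounded section by
\[
 w_p(c)(x)=\begin{cases}\phi^p_x(c),&x\ne p,\\ 1\otimes c,&x=p.\end{cases}
\]
Let $\mathcal A$ be the $*$-algebra generated by $C(X,D)$ and all the $w_p(c)$, and let $A$ be its uniform closure. Then $A$ contains $C(X)$, and evaluation at $x$ maps $A$ onto $A_x\cong D$.

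We check that $|a|$ is continuous at each $p\in X$. It suffices to treat $a\in\mathcal A$. Write $a$ as a $*$-polynomial in finitely many generators, and fix $\varepsilon>0$. Each of these generators that is not of the form $w_p(c)$ is a norm-continuous $D$-valued function near $p$. Replace each such generator by a constant in $D_m$ close to its value at $p$, with one sufficiently large $m$. We obtain $a'\in\mathcal A$ with $\|a(x)-a'(x)\|<\varepsilon$ for all $x$ in a neighbourhood of $p$.

If $p\notin P$, then $a'$ is constant. If $p\in P$, then $a'(p)\in D_m\otimes B$. In this case, for $x\ne p$ near $p$, the range of $\phi^p_x$ lies in the factors beyond the $m$th, so
\[
 j_x=\mathrm{id}_{D_m}\otimes\phi^p_x\colon D_m\otimes B\to D
\]
is an injective $*$-homomorphism. We have $a'(x)=j_x(a'(p))$, since this identity holds for each generator occurring in $a'$. In both cases $|a'|$ is constant near $p$. Hence $|a|$ differs from $|a|(p)$ by less than $2\varepsilon$ near $p$. This shows that $A$ is a unital continuous $C(X)$-algebra with fibres $A_x$.

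Let $T\in A'$, and let $R$ be its restriction to $C(X,D)$, so that $T_x|_D=R_x$ for all $x$. Suppose that $R\ne0$, and take the data $p$, $d$, $x_n$ and $\psi_n$ chosen for $R$. Then
\[
 T(d\,w_p(b))(x_n)=R_{x_n}(d\,\psi_n(b)).
\]
By \eqref{eq:oscillate}, the right-hand side tends to $0$ along the even integers and to $\lim_nR_{x_n}(d)=R_p(d)\ne0$ along the odd integers. This contradicts the continuity of $T(d\,w_p(b))$ at $p$. Hence $R=0$.

Finally, each $a\in\mathcal A$ satisfies $a(x)\in D$ for all but finitely many $x$. So $T(a)$ vanishes outside a finite set. Since $X$ has no isolated points, $T(a)=0$. The density of $\mathcal A$ in $A$ gives $T=0$.
\end{proof}

\end{document}
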